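# No piece of a self-affine coastline is a Schramm–Loewner Evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the isoheight lines of self-affine surfaces with positive Hurst exponent fail some tests of the Schramm–Loewner Evolution (SLE) and pass others. Could these lines still be SLE on small scales? We prove that they cannot. For every Hurst exponent $0<H<1$, every $\kappa>0$ and every coupling of a fractional Brownian surface with an SLE$_\kappa$ curve, almost surely the surface is not constant on any piece of the curve. The statement covers all heights simultaneously. It is unaffected by any change of boundary conditions or drift that preserves local absolute continuity. The proof uses a rare comb-shaped pattern after which an SLE curve and an isoheight line continue in incompatible ways.

## 1. Introduction

Coastlines have been a standard example of fractal curves since Mandelbrot [1]. They are commonly modelled as isoheight lines of a Gaussian self-affine surface with Hurst exponent $0<H<1$. In the limiting case $H=0$ the surface is the Gaussian free field, whose isoheight lines are SLE$_4$ curves [2, 3]. For $H>0$, Kondev and Henley [4] predicted the fractal dimension $(3-H)/2$. Boffetta *et al.* [5] found that the winding angles of real shorelines agree with conformal invariance.

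Posé *et al.* [6] gave numerical evidence that accessible perimeters are not SLE for $H>0$. Abril *et al.* [7] extended this to complete perimeters and real coasts. In their data the fractal dimension and the winding angle give similar values of $\kappa$, while the left passage probability and the driving function give different ones.

These tests concern finite lattices and finitely many values of $H$. Moreover, the two that fail are sensitive to boundary conditions. An SLE with a drift can fail both and still have all the local almost sure properties of SLE. The only rigorous obstruction we know of compares the dimension $2-H$ of a level set with the dimension $1+\kappa/8$ of SLE [8]. It leaves open every $\kappa\le 8(1-H)$, including the value suggested by [4].

Here we exclude every $\kappa$ for every $H$, even on arbitrarily short pieces and at exceptional heights. Suppose that a curve draws many thin teeth around a disc and then arrives at the edge of the disc. If it is an SLE, it will probably cross the disc. If it is an isoheight line, the teeth pin the surface to sea level around the disc. The surface inside then forgets where the curve arrived, and such a crossing is improbable.

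Miller and Qian [9] used a different rare pattern to show that geodesics of Liouville quantum gravity are not SLE. We also borrow the idea of exploring level sets locally [3, 10], the planarity argument behind Moore's triod theorem [11], and the oscillating test functions of homogenization theory [12].

## 2. Methods

Section 2.1 defines the surfaces and shows that their level sets rarely branch. Section 2.2 introduces the comb and computes its effect on the surface. Section 2.3 gives two estimates for SLE. Constants, including those implied by $\lesssim$, never depend on the number $n$ of teeth. Sobolev spaces are denoted by $\mathcal H^\nu$, and their homogeneous versions by $\dot{\mathcal H}^\nu$.

### 2.1. Self-affine surfaces

Let $s=1+H$ and $L=(-\Delta)^s$. The fractional Brownian surface $h$ is the continuous centred Gaussian field with
$$\operatorname{Var}h(\mu)=(2\pi)^{-2}\int|\hat\mu(\mathbf q)|^2\,|\mathbf q|^{-2s}\,d\mathbf q$$
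for test distributions $\mu$ of total mass zero [10]. We fix $h=0$ at a point outside the region under study. The Cameron–Martin norm is $\|f\|=\|f\|_{\dot{\mathcal H}^s}$.

For $\psi\in\mathcal H^s$ compactly supported in that region, put $W(\psi)=h(L\psi)$. Then $\operatorname{Var}W(\psi)=\|\psi\|^2$ and $\operatorname{Cov}(W(\psi),h(w))=\psi(w)$. We use three standard facts [13].

- **(G1)** The variables $W(\psi)$ with $\psi$ supported in $K$ are jointly independent of $h$ outside $K$.
- **(G2)** The laws of $h$ and $h+\psi$ are equivalent.
- **(G3)** If $F$ is a measurable, almost surely finite seminorm and $\Lambda(F)=\sup_{\|f\|\le1}F(f)$, then $\Lambda(F)\lesssim\mathbb EF$ and $\mathbb P(F>\mathbb EF+\lambda)\le e^{-\lambda^2/2\Lambda(F)^2}$.

A *grid disc* is a closed disc of radius $\delta^2$ centred in $\delta^2\mathbb Z^2$. A *$\delta$-fork at level $u$* is a continuum in $\{|h-u|\le\delta^{25}\}$ that touches three disjoint grid discs and avoids their interiors.

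**Lemma 1.** *Let $U,U'$ be discs with disjoint closures, and let $\sum\delta_n<\infty$. Almost surely, for all large $n$, no level has a $\delta_n$-fork in both $U$ and $U'$.*

*Proof.* Three disjoint forks on the same three discs would give a planar drawing of $K_{3,3}$. The fork levels of a given triple are therefore covered by two intervals of length $4\delta^{25}$. There are $O(\delta^{-12})$ triples for each of $U$ and $U'$. So the differences between fork levels of $U$ and of $U'$ form a set of measure $O(\delta)$.

Take a smooth $\psi$ equal to $1$ on $U$ and $0$ on $U'$. By Borel–Cantelli and Fubini, the claim holds for $h+c\psi$ for almost every $c$. Now use (G2). ∎

### 2.2. The comb

Write $w=e^{ix-y}$, with $(x,y)$ on the cylinder $(\mathbb R/2\pi\mathbb Z)\times\mathbb R$. The unit disc $\mathbb D$ is then $\{y>0\}$. The function $p(y)=y_+^s/\Gamma(1+s)$ has Fourier transform $(i\xi+0)^{-1-s}$. Hence $Lp$ has transform $-(-i\xi)^H$ and is supported in $y\le0$. We first construct the analogue of $p$ for a periodic row of slits.

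**Lemma 2.** *There are a number $y_*$, a distribution $\sigma$ supported in $y\le y_*$, and a continuous function $\Phi=p+\chi$ on the cylinder, even in $x$, with the following properties. Here $d=y_*-y$ is called the depth.*

*(a) $L\Phi=2\pi\delta_0(x)\sigma(y)$, and $\Phi(0,y)=0$ for $d\ge0$.*

*(b) $\chi$ is bounded and has finite $\dot{\mathcal H}^s$ and $\dot{\mathcal H}^H$ norms.*

*(c) $|\sigma|\lesssim d^{-1/2-H}$ for $0<d\le1$, and $|\sigma|\lesssim d^{-1-H}$ for $d\ge1$.*

*(d) Fix $\alpha\in(H,\min(2H,1))$. On the set of points with depth in $[d/2,2d]$ and $|x|\le d$, the $\alpha$-Hölder seminorm of $\nabla\Phi$ is $\lesssim C_d$. Here $C_d=d^{H-1/2-\alpha}$ for $d\le1$ and $C_d=d^{-1-H}$ for $d\ge1$.*

*Proof.* We use a Wiener–Hopf factorization of
$$M(\xi)=|\xi|^{2s}\sum_{k\in\mathbb Z}(k^2+\xi^2)^{-s}.$$
We have $M\ge1$ and $M=1+O(|\xi|^{2s})$ at $0$. By Poisson summation, $M=c|\xi|$ up to exponentially small terms at infinity. Thus $\log M-\frac12\log(1+\xi^2)$ has a Hölder continuous second derivative at $0$ and is smooth elsewhere on $\mathbb R\cup\{\infty\}$. Harmonic conjugation preserves this regularity.

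We obtain $m=(1-i\xi)^{-1/2}e^{g}$, with $g$ bounded and holomorphic in the upper half-plane, such that $|m|^2=1/M$ on $\mathbb R$ and $m(0)=1$. Necessarily $m'(0)=iy_*$ with $y_*$ real. Put $\tilde m=e^{-iy_*\xi}m=1+O(\xi^2)$ and define
$$\hat\sigma=-(-i\xi)^H\tilde m,\qquad \hat\chi_0=(i\xi)^{-1-s}(\tilde m-1),\qquad \hat\chi_k=\frac{\hat\sigma}{(k^2+\xi^2)^{s}}\quad(k\ne0),$$
and $\chi=\sum_k e^{ikx}\chi_k(y)$.

(a) The equation holds mode by mode, and the Paley–Wiener theorem gives the support of $\sigma$. The transform of $\Phi(0,\cdot)$ is $e^{-iy_*\xi}(i\xi+0)^{-1-s}/\overline{m}$. Since $1/\overline m$ extends holomorphically to the lower half-plane, $\Phi(0,\cdot)$ is supported in $y\ge y_*$.

(b) This follows from $|\hat\chi_0|\lesssim\min(|\xi|^{-H},|\xi|^{-1-s})$ and $|\hat\sigma|\lesssim\min(|\xi|^H,|\xi|^{H-1/2})$.

(c) Each of the first two derivatives of $\hat\sigma$ costs a factor $|\xi|^{-1}$. The part of $\sigma$ with frequency of order $\nu$ is therefore $\lesssim\min(\nu^{1+H},\nu^{1/2+H})\min(1,(\nu d)^{-2})$. Sum over dyadic $\nu$. The bound on $\hat\sigma$ also gives, for smooth bump functions $f$,
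$$\big|\langle\sigma,f((\cdot-y_*)/d)\rangle\big|\lesssim d^{1/2-H}\|f\|_{C^2}.\tag{1}$$

(d) The fundamental solution of $L$ is $c|w|^{2H}$. The potential of a bounded density on a segment is therefore $C^{1,\alpha}$. Also, if $Lf=0$ in a unit disc about $w_0$, then the derivatives of $f$ near $w_0$ are bounded by a multiple of $\int|f|(1+|w-w_0|)^{-2-2s}$. To see this, test the equation against a truncated fundamental solution.

For $d\ge1$, (a) gives $\Phi=\sum_{k\ne0}(e^{ikx}-1)\chi_k$. Here $\chi_k$ is the convolution of $\sigma$ with an exponentially decaying kernel of mass $|k|^{-2s}$, so $|\Phi|\lesssim d^{-1-H}$. Since $|\Phi|\lesssim1+y_+^s$ everywhere, the weighted integral of $|\Phi|$ about a point of depth $d$ is also $\lesssim d^{-1-H}$. Subtracting the potential of the nearby part of $\sigma$ proves the claim.

For $d\le1$, $\Phi$ is a smooth function plus the potential of a truncation of $\sigma$. Split this truncation into depths below $d/4$, depths comparable to $d$, and depths above $4d$. By (1) and (c), the first and last parts have potentials with second derivatives $\lesssim d^{H-3/2}$. By scaling, the middle part contributes $\lesssim d^{-1/2-H}d^{2H-\alpha}$ to the seminorm. ∎

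Let $n$ be large and odd. From now on the depth of the point $w=e^{ix-y}$ is $d=y_*-ny$. The $j$-th *tooth* is the open region
$$d>0,\qquad |nx-2\pi j|<\min(d/n,\pi).$$
Its *apex* is the point $x=2\pi j/n$, $d=0$. Let $K_n$ be the disc $\{|w|\le n\}$ with the $n$ teeth removed. It is compact and connected. It contains a disc of radius $1-O(1/n)$ and the segment $[-n,0]$.

We also need Boggio's formula, which holds for all $s>0$ [14, 15]. For $z\in\mathbb D$, the function
$$G_z(w)=c\,|z-w|^{2H}\int_0^{(1-|z|^2)(1-|w|^2)_+/|z-w|^2}\frac{t^H}{1+t}\,dt$$
satisfies $LG_z=\delta_z$ in $\mathbb D$. The field $Z(z)=W(G_z)$ is the surface pinned to zero outside $\mathbb D$. It is continuous, and its law is invariant under rotations.

**Proposition 3.** *Fix $r<1$. There are $a\in(0,\frac12]$, functions $\psi_z$ ($|z|\le r$) supported in $K_n$, and seminorms $F_n$ vanishing on constants, such that $Y_n(z)=W(\psi_z)$ has the following properties.*

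*(i) $\sup_{|z|\le r}|Y_n-Z|\to0$ in probability.*

*(ii) For each $\lambda>0$ and all large $n$, $\mathbb P(F_n(h)>\lambda)\le\exp(-c\lambda^2n^{2+2a})$.*

*(iii) Suppose a continuum in $\{|h-u|\le\varepsilon\}$ avoids $K_n$, meets $\{|w|>n\}$ and comes within $n^{-4}$ of every apex. Then*
$$\sup_{|z|\le r}|h(z)-u-Y_n(z)|\le F_n(h)+Cn^2\varepsilon .$$

*Proof.* Choose $\beta$ with $\max(\frac12,H)<\beta<\min(1,\frac12+H)$, and put $a=\min(\alpha-H,\beta-\frac12,\frac H2)$. Call a seminorm *small* if $\mathbb EF\lesssim n^{-a}$ and $\Lambda(F)\lesssim n^{-1-a}$. We construct $F_n$ as a finite sum of small seminorms, so (ii) follows from (G3).

**Opening the slits.** Let $\omega$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-\frac32,\frac32]$. In the coordinates of Lemma 2, put $v=\Phi\,\omega(nx/d)\,\omega(d/n)$ for $d>0$, and $v=0$ elsewhere. Split $v$ smoothly into pieces $v_d$ at dyadic depths $d$.

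Each piece is supported in a rectangle of length $O(d)$ and width $O(d/n)$. Both $\Phi$ and, by evenness, $\nabla\Phi$ vanish on the slit. Hence $\nabla v_d$ has Hölder seminorm $\lesssim C_d$ and supremum $\lesssim C_d(d/n)^\alpha$. The Gagliardo formula for $\|\nabla v_d\|_{\dot{\mathcal H}^H}$ gives
$$\|v_d\|^2\lesssim C_d^2\,d\,(d/n)^{1+2\alpha-2H}=n^{-1-2(\alpha-H)}\min(d,d^{2\alpha-4H}).$$
Summing the norms, $\|v\|\lesssim n^{-1/2-a}$.

Write $f_n(x,y)=n^{-s}f(nx,ny)$ for rescaled functions. Then $p_n=p$ and $\|f_n\|_{\dot{\mathcal H}^\nu}=n^{\nu-s-1/2}\|f\|_{\dot{\mathcal H}^\nu}$. On bounded parts of the cylinder we get
$$\|\chi_n\|_{\mathcal H^s}\lesssim n^{-1/2},\qquad \|\chi_n\|_{\mathcal H^H}+\|v_n\|_{\mathcal H^s}\lesssim n^{-1-a}.\tag{2}$$
Also $\sup|\chi_n|\lesssim n^{-s}$.

**The test functions.** For smooth $A$ supported in $|y|<\frac12$, let $T_Af$ be the product $Af$ regarded as a function of $w$. Boggio's formula gives $G_z=G_z^0+T_{A_z}p$. Here $G_z^0$ is compactly supported in $\mathbb D$, while $A_z$ is smooth in all variables and supported away from $\{|w|\le r\}$. Define
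$$\psi_z=G_z^0+T_{A_z}(\Phi_n-v_n)=G_z+T_{A_z}(\chi_n-v_n).$$
This function vanishes on the teeth and for $|w|>2$. The Sobolev inequality in the variable $z$ bounds $\sup|Y_n-Z|$ by integrals of finitely many $z$-derivatives. These fall on $A_z$ only, so (2) gives (i).

**The charge $L\psi_z$.** Put $\tilde A=e^{2sy}A$ and $R_A=LT_A-T_{\tilde A}L$. The coordinates are conformal, so the principal symbols cancel. Locally, $R_A$ is thus a pseudodifferential operator of order $2s-1$, and it maps $\mathcal H^H$ to $\mathcal H^{-s}$. Distant parts of the cylinder contribute smooth terms, through a kernel of size $|y|^{-1-2s}$. With $A=A_z$,
$$L\psi_z-\delta_z=T_{\tilde A}L\Phi_n+\big[LG^0_z-\delta_z+R_Ap\big]+\big[R_A\chi_n-LT_Av_n\big].$$

The first bracket equals $LG_z-\delta_z-T_{\tilde A}Lp$, so it vanishes in $\mathbb D$. The term $LG_z^0-\delta_z$ is smooth. The dyadic piece of $p$ at $y\approx2^{-l}$ contributes $\lesssim2^{lH}(1+2^l|y|)^{-2s}$ to $R_Ap$. These contributions are summable in $L^1$, and their sum is $\lesssim|y|^{-H}$.

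In the term $T_{\tilde A}L\Phi_n$, replace $\sigma$ by its convolution $\sigma^\flat$ with a smooth probability density on $[-2n^{-2},-n^{-2}]$. Then $\sigma^\flat$ is supported at depths $d\ge n^{-2}$. By (1), it satisfies the bounds of Lemma 2(c). Since $|\hat\sigma|^2\sum_k(k^2+\xi^2)^{-s}=\xi^{-2}$, the squared $\mathcal H^{-s}$ norm of the error after rescaling is
$$\lesssim n^{-1}\int\xi^{-2}\min(1,n^{-4}\xi^2)\,d\xi\lesssim n^{-3}.$$

For $|w|\ge3$, both brackets are $O(|w|^{-2-2s})$. Altogether
$$L\psi_z=\delta_z+\mu_z+e_z+g_z,\tag{3}$$
where:

- $\mu_z$ lives on the lines $x=2\pi j/n$, $|y|<\frac12$, with density $\lesssim n^H|\sigma^\flat(ny)|$ and total variation $\lesssim n^2$;
- $e_z$ vanishes in $\mathbb D$, and $|e_z|\lesssim J$, where $J=(|w|-1)^{-H}$ for $1<|w|<2$ and $J=|w|^{-2-2s}$ beyond;
- $g_z$ is supported in $|w|\le4$, and by (2) it and its $z$-derivatives have $\mathcal H^{-s}$ norm $\lesssim n^{-1-a}$.

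We now apply (3) to $f=h-u$, under the hypothesis of (iii). The continuum meets every tooth at every depth from $n^{-2}$ out to the circle $|w|=n$. Call its points *near-zeros*.

**The term $g_z$.** We have $f(g_z)=(h-h(0))(g_z)+f(0)\langle g_z,1\rangle$, and $|f(0)|\le\varepsilon+\sup_{|w|\le2}|h(w)-h(0)|$. By the Sobolev inequality in $z$, $\sup_z|f(g_z)|$ is at most $\varepsilon$ plus a seminorm with mean $\lesssim n^{-1-a}$. Such a seminorm is small.

**The term $e_z$.** The region $|w|>n/2$ is treated in the same way and gives a mean $\lesssim n^{-2-H}$. Cover $1\le|w|\le n/2$, with bounded overlap, by discs $B_i$ of radii $\varrho_i=C|w_i|/n$, where $w_i$ are the centres. For large $C$, each disc contains three near-zeros forming a uniformly nondegenerate triangle of size comparable to $\varrho_i$. Hence $\sup_{B_i}|f|\lesssim\varepsilon+O_i(h)$, where $O_i$ is the uniform distance to affine functions on $B_i$.

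Scaling gives $\mathbb EO_i\lesssim\varrho_i^H$. The Sobolev inequality gives $\sum_i\varrho_i^{-2H}O_i(\cdot)^2\lesssim\|\cdot\|^2$. The weights $J_i=|w_i|^H\int_{B_i}J$ satisfy $\sum J_i\lesssim1$ and $\max J_i\lesssim n^{H-2}$. So the seminorm $\sum_iO_i\int_{B_i}J$ has mean $\lesssim n^{-H}$. By Cauchy–Schwarz it has $\Lambda^2\lesssim n^{-2H}\sum J_i^2\lesssim n^{-2-H}$. It is small.

**The term $\mu_z$.** Fix $y$ and put $x_j=2\pi j/n$. Take $x'$ in tooth $j$ and $x''$ in tooth $j+1$. Compare $f(x_j,y)$ with the value at $x_j$ of the affine function that agrees with $f(\cdot,y)$ at $x'$ and $x''$. Let $O_j(y)$ be the supremum of the absolute difference over all such $x',x''$. Choosing near-zeros gives $|f(x_j,y)|\le O_j(y)+C\varepsilon$.

Since $|x'-x_j|\le d/n^2$, we have $\mathbb EO_j(y)\lesssim(d/n^2)^H$. For a Cameron–Martin function $f$, the one-dimensional embedding $\mathcal H^s\subset C^\beta$ gives
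$$O_j(y)\lesssim(d/n)^\beta\,n^{-1/2-H}\,[f]_{j,y}.$$
Here $[f]_{j,y}$ is the Gagliardo seminorm of order $H$ of $\partial_xf(\cdot,y)$ on $|x-x_j|\le4\pi/n$. These satisfy $\sum_j\int_{|y|<1/2}[f]_{j,y}^2\,dy\lesssim\|f\|^2$. The seminorm $F=\sum_j\int_{|y|<1/2} n^H|\sigma^\flat(ny)|\,O_j(y)\,dy$ therefore has
$$\mathbb EF\lesssim n^{-H}\int_0^n|\sigma^\flat|\,d^H\,\mathrm dd\lesssim n^{-H}\log n,\qquad \Lambda(F)^2\lesssim n^{-1-2\beta}\int_0^\infty|\sigma^\flat|^2d^{2\beta}\,\mathrm dd.\tag{4}$$
The last integral is bounded because $H<\beta<\frac12+H$. Since $\beta\ge\frac12+a$, the seminorm $F$ is small. Adding the three terms proves (iii). ∎

Let $I_\pm$ be the closed arcs of the circle $|z|=r$ centred at $\pm r$, each of angular length $2^{-21}$. A set *crosses* if it contains a continuum in $\{|z|\le r\}$ that joins $I_+$ to $I_-$.

**Lemma 4.** *For each $r<1$ there is $\lambda>0$ such that, for large $n$, the set $\{|Y_n|\le2\lambda\}$ crosses with probability at most $2^{-20}$.*

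*Proof.* Rotations by multiples of $2^{-21}\pi$ give $2^{21}$ pairs of arcs. Crossings of two different pairs must intersect. So, for two given pairs, at most one level set $\{Z=c\}$ crosses both.

By (G2), $Z$ and $Z+c$ have equivalent laws on $\{|z|\le r\}$. Almost surely, then, $\{Z=0\}$ crosses at most one pair. By rotation invariance it crosses $I_\pm$ with probability at most $2^{-21}$. By compactness, the event that $\{|Z|\le3\lambda\}$ crosses decreases to this event as $\lambda\downarrow0$. Now apply Proposition 3(i). ∎

### 2.3. Estimates for the Schramm–Loewner Evolution

Chordal SLE$_\kappa$ in the upper half-plane $\mathbb H$ is the curve $\eta$ generated by $\partial_tg_t=2/(g_t-\sqrt\kappa B_t)$, with $B$ a Brownian motion. In other simply connected domains it is defined by conformal mapping. Given its past at a stopping time, it is an SLE in the remaining domain, from the tip to the target.

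For $\kappa\le4$ the curve is simple and touches the boundary only at its endpoints. For $\kappa>4$ it closes loops, and by scaling and the Markov property it does so in every time interval [8, 16]. In this subsection $\kappa\le4$. The classical estimates on conformal maps used below are in [17, 18].

**Steering.** Let $\varphi$ map $(\mathbb H,0,\infty)$ onto the current domain, with its tip and target. Fix a small absolute constant $c_0>0$. The curve is *aimed at* a disc $B(z,\varrho)$ if the disc lies in the domain, one of its radii ends at the tip, and $\sin\arg\varphi^{-1}(z)\ge c_0$. The last condition says that both sides of the boundary have harmonic measure bounded below from $z$. The next lemma is a uniform version of [19, Lemma 2.3].

**Lemma 5.** *There is $p_0=p_0(\kappa)>0$ with the following property. Let the curve be aimed at $B(z,\varrho)$, and let $10\varrho\le|z'-z|\le100\varrho$ and $\varrho/2\le\varrho'\le2\varrho$. Suppose the domain contains $B(z',3\varrho')$, the $\varrho/10$-neighbourhood $N$ of $[z,z']$, and a connected set $X\ni z'$ disjoint from $B(z,2\varrho)$. Then, with probability at least $p_0$, the curve reaches $\overline B(z',\varrho')$ without meeting $X\setminus N$ and is then aimed at $B(z',\varrho')$.*

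*Proof.* Normalize so that $z=0$, $\varrho=1$ and $|\varphi^{-1}(0)|=1$. We may assume $X\supset B(z',3\varrho')$.

By Wolff's lemma there is an absolute $b_0>0$ such that some half-circle about $0$, of radius in $(b_0,1)$, has an image of length below $1/100$. This image is a crosscut separating the tip from $z$. It meets the radius that ends at the tip, so it lies within $1/50$ of the tip. It therefore misses the connected set $X\cup[z,z']$. Consequently the image of the half-disc $\mathbb H\cap B(0,b_0)$ misses $X$.

Suppose the probabilities tend to $0$ along a sequence of configurations. Passing to a subsequence, $z'$ and $\varrho'$ converge, and the maps $\varphi$ converge locally uniformly. Euclidean discs are hyperbolically convex [20], so the geodesic from $z$ to the tip stays in $\overline B(z,1)$. Hence, for the limiting map, the open set
$$O=(\mathbb H\cap B(0,b_0))\cup\varphi^{-1}(B(z,1)\cup N)$$
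is connected.

Choose a simple path in $O$ from $0$ whose image, after entering $B(z',3\varrho')$, runs radially until it is at distance $\varrho'/100$ from $z'$. Once the image is within $2\varrho'$ of $z'$, each of its two sides has harmonic measure from $z'$ bounded below by an absolute constant.

With positive probability, $\sqrt\kappa B$ is uniformly as close as we wish to the driving function of this path. By stability of the Loewner equation, the SLE then stays near the path drawn up to the same time. The conformal radius and the harmonic measures at $z'$ also stay near those of the path. For all late members of the sequence, the SLE thus avoids $X\setminus N$, reaches $\overline B(z',\varrho')$ by Koebe's estimate, and is then aimed at that disc. This is a contradiction. ∎

**Crossing.** The second estimate describes an SLE that has just drawn a comb.

**Lemma 6.** *There is $r<1$ such that the following holds for large $n$. Let $D'\supset K_n$ be simply connected, with boundary points within $n^{-4}$ of every apex. Call a point remote if it is joined to the target by a path in $D'\cap\{|w|>2\}$. Suppose that $w=-n$ is remote, and that the starting point is joined to apex $0$ by a segment in $D'$ of length at most $n^{-4}$. Then, with probability at least $3/4$, SLE in $D'$ crosses before it visits a remote point.*

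*Proof.* Let $\phi:D'\to\mathbb D$ be conformal, with $\phi(0)=0$ and $\phi'(0)>0$. By the kernel theorem, $\phi$ tends to the identity on compact subsets of $\mathbb D$, uniformly over all such $D'$.

Brownian motion from $0$ reaches the circle of radius $1-O(1/n)$ at a uniform point. By Beurling's estimate, with probability $1-o(1)$ it then leaves $D'$ before moving a distance $n^{-1/2}$. Consider three kinds of path:

- the path from $1-\theta$ through apex $0$ to the starting point;
- the path from $-1+\theta$ along the negative axis to $-n$, and on to the target in $\{|w|>2\}$;
- any path to the target in $\{|w|>2\}$.

The probability of hitting any one of them tends to $0$ as $n\to\infty$ and then $\theta\to0$. The diameter of a path in $\mathbb D$ that ends on the circle is bounded by a multiple of its hitting probability from $0$. So the image of the starting point tends to $1$. The images of the target and of all remote points tend to $-1$.

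An SLE in $\mathbb D$ from $1$ to $-1$ touches the circle only at $\pm1$. Choose $r$ so that, with probability $0.9$, its part in $\{|z|\ge2r-1\}$ lies within $2^{-24}$ of $\pm1$. On this event it crosses before coming within $(1-r)/2$ of $-1$. This remains true if the circle $|z|=r$ and the arcs $I_\pm$ are slightly perturbed. Apply $\phi^{-1}$, composed with a Möbius map close to the identity. ∎

## 3. Results and Discussion

**Theorem.** *Let $0<H<1$ and $\kappa>0$. Let $h$ be a fractional Brownian surface with Hurst exponent $H$, and let $\eta$ be a chordal SLE$_\kappa$ in a simply connected domain $D$, coupled with $h$ in any way. Almost surely there are no times $t_1<t_2$ such that $\eta[t_1,t_2]\subset D$ and $h$ is constant on $\eta[t_1,t_2]$.*

*Proof.* For $\kappa>4$, every piece of $\eta$ contains a simple closed curve with an arc attached. It therefore contains three arcs that meet only at a common endpoint. If $h$ is constant on them, they contain a $\delta$-fork for every small $\delta$. Two such configurations in disjoint discs contradict Lemma 1.

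Now let $\kappa\le4$. Take $r$ from Lemma 6, $a$ from Proposition 3 and $\lambda$ from Lemma 4. Put
$$\delta=\exp(-n^{2+a/2}),\qquad\varepsilon=\delta^{25}.$$

**Localization.** Let $V$ be a disc with closure in $D$, and let $T$ be the first time $\eta$ hits $\overline V$. For a given centre and almost every radius, $\eta$ almost surely enters $V$ immediately after $T$ if $T<\infty$. This is because a continuous function has only countably many local minimum values. We use a countable dense family of such discs.

At time $T$ choose a *lifeline*. This is a simple path in the remaining domain from the centre of $V$ to the target. It follows the radius opposite to $\eta(T)$ and then stays outside $V$. For rational $\theta>0$, let $T'$ be the first time after $T$ at which $\eta$ leaves $B(\eta(T),\theta)$. We work on the event, known at time $T$, that the lifeline avoids $B(\eta(T),2\theta)$.

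Suppose the theorem fails. By countability, there are two deterministic sets of data $(U,V,\theta,t_0)$, whose discs $U\supset V$ have disjoint closures, with the following property. With positive probability, for both sets of data, $t_0<T$, the lifeline condition holds and $\eta[t_0,T']\subset U$, and $h$ takes one and the same value on the two pieces.

Let $u$ be the point of $\frac\varepsilon2\mathbb Z$ nearest to this value. By Lemma 1, for large $n$ one of the two discs $U$ contains no $\delta$-fork at level $u$. It suffices to show that, for each set of data, this situation has probability tending to $0$.

**Cells.** A *cell* is a point $Q\in10n\delta\,\mathbb Z^2$ such that $B(Q,5n\delta)$ lies in $V$ and does not contain the centre of $V$. Near $Q$ we measure positions and distances in the coordinate $w=(z-Q)/\delta$, and heights by $\delta^{-H}(h-u)$. The *core* of the cell is $\{|w|\le2\}$.

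An increasing family of continua *combs $Q$ with margin $\mu$* if it has members $E\subset E'$ such that:

1. $E$ comes within $n^{-4}-\mu$ of every apex except apex $0$, and its distance from apex $0$ exceeds $1/n+\mu$;
2. $E'$ comes within $n^{-4}-\mu$ of apex $0$;
3. $E'$ is at distance more than $\mu$ from $K_n$ and from some *escape path*, meaning a path in $V$ from $w=-n$ to the centre of $V$ that avoids all cores.

Whether this happens is decided by the first member that satisfies condition 2. If every member of one family is within Hausdorff distance $\mu'\le\mu$ of a member of another, then the second family combs $Q$ with margin $\mu-\mu'$.

For $0\le k\le n^3$, let $N_k$ be the number of cells combed by $(\eta[0,t])_{t\le T'}$ with margin $20k\delta$.

**SLE combs many cells.** Consider circles concentric with $V$, spaced $1000n\delta$ apart. Suppose $\eta$ first hits one of them before $T'$. The radius from the tip to the centre, followed by the lifeline, separates the two sides of the boundary. A Brownian path that starts on this radius near the tip and goes once around the tip hits the left or the right side first, according to its direction. So the curve is aimed at the internally tangent disc of radius $n\delta$.

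Choose a cell just ahead, between this circle and the next, and an escape path leading inward. Draw a simple polygon from the centre of the tangent disc, avoiding $K_n$ and the escape path, as follows.

- It runs down and back up the teeth $-\frac{n-1}2,\dots,-1$, in this order.
- It passes around the outside and does the same in the teeth $\frac{n-1}2,\dots,1$.
- It runs down tooth $0$.

In each tooth it comes within $n^{-4}/4$ of the apex.

Take the length of each side to be a small fixed fraction of the locally available width, with turning angles at most $\pi/2$. Depths range from order $n^{-3}$ to order $n\log n$. One tooth therefore needs $\lesssim\int\mathrm dd/\min(d/n,1)\lesssim n\log n$ sides. The whole polygon has $O(n^2\log n)$ sides.

Apply Lemma 5 to each side in turn. Let $X$ be the union of the following sets:

- the closed $n^{-6}$-neighbourhoods of $K_n$ and of the escape path;
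- the closed disc bounded by the next circle;
- the discs $B(z',3\varrho')$ of this and all later steps, the sets $N$ of all later steps, and a segment from the last vertex to apex $0$;
- the disc of radius $2/n$ about apex $0$, until the other teeth have been visited.

This set is connected. The part of the next set $N$ that overlaps the current one lies in the unvisited disc $B(z',\varrho')$. So each successful step restores the hypotheses for the next.

With conditional probability at least $\exp(-Cn^2\log n)$, the curve thus combs the cell with margin $n^{-6}$ before it reaches the next circle. The number of circles reached before $T'$ is at least a random positive multiple of $1/(n\delta)$. Comparison with independent trials shows that, with probability tending to $1$,
$$C\delta^{-2}\ge N_0\ge N_1\ge\dots\ge N_{n^3}\ge\delta^{-1/2}.\tag{5}$$

**SLE crosses half of the combed cells.** Fix $k$. When $\eta$ completes a comb, Lemma 6 applies, because the escape path and the lifeline make $w=-n$ remote. The point at which the next comb is completed is also remote. Indeed, it is joined to the target through the set $K_n$ of its own cell, its escape path and the lifeline.

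Each trial therefore ends before the next begins, and it succeeds with conditional probability at least $3/4$. By Azuma's inequality and (5), with probability tending to $1$, for every $k\le n^3$:
$$\eta[T,T']\text{ crosses at least }N_k/2-1\text{ of the }N_k\text{ cells.}\tag{6}$$

**Isoheight lines cross few of the combed cells.** Tile the plane by closed squares of side $\ell=\varepsilon^{2/H}$. An *exploration* is specified by a level $u\in\frac\varepsilon2\mathbb Z$ with $|u|\le1/\delta$, a grid disc $B_1$, a starting square outside $V$, and an integer $1\le k<n^3$. There are at most $\delta^{-C}$ explorations.

Call a square *admissible* if it lies in $U$, misses $B_1$, and has $|h-u|\le\varepsilon$ throughout. Grow the cluster of admissible squares from the starting square, examining one neighbouring square at a time by a fixed rule. List the cells that the growing cluster combs with margin $20k\delta$, in order of completion. Call a cell *crossed* if $\{|h-u|\le\varepsilon\}$ crosses in it.

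Fix an exploration and indices $i_1<i_2<\cdots$. Let $P_j$ be the probability that the cells numbered $i_1,\dots,i_j$ exist and are all crossed. Consider the event that a given cell $Q$ has number $i_j$ and that the previous $j-1$ of these cells are crossed. Because of the margin, this event is determined by $h$ outside the set $K_n$ of $Q$. By (G1), it is independent of the process $Y_n$ of $Q$.

On this event Proposition 3(iii) applies, with tolerance $\delta^{-H}\varepsilon$. If $Q$ is crossed, then either $F_n>\lambda$ or $\{|Y_n|\le2\lambda\}$ crosses. Summing over $Q$ and using Lemma 4,
$$P_j\le2^{-20}P_{j-1}+C\delta^{-2}\exp(-cn^{2+2a}).$$

Let $b=10\lceil n^{2+a}\rceil$. The probability that $b/10$ cells are crossed in a given block of $b$ consecutive indices is at most
$$2^b\big(2^{-2b}+C\delta^{-2}\exp(-cn^{2+2a})\big).$$
This is smaller than every power of $\delta$. Hence, with probability tending to $1$, for all explorations and all $N$:
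$$\text{at most }N/10+b\text{ of the first }N\text{ listed cells are crossed.}\tag{7}$$

**Some exploration follows the curve.** Suppose $|h-u|\le\varepsilon/4$ on $\eta[t_0,T']$, and $U$ contains no $\delta$-fork at level $u$. For large $n$ we have $|u|\le1/\delta$. By Hölder continuity, $h$ also varies by less than $\varepsilon/2$ over distances $2\ell$ in $U$.

Let $B_1$ be a grid disc containing $\eta(t_0)$. Let $\tau$ be the last time before $T'$ at which $\eta$ is within $2\ell$ of $B_1$. Since $\eta$ is simple, $\tau\to t_0$ as $n\to\infty$. So $\eta[0,\tau]$ stays away from $V$, and the families $\eta[0,t]$ and $\eta[\tau,t]$ comb the same cells. Start the exploration at the square containing $\eta(\tau)$. All squares meeting $\eta[\tau,T']$ are admissible, so the cluster eventually covers this arc.

Let $E$ be a stage of the cluster. Let $t(E)$ be the first time in $[\tau,T']$ at which $\eta$ is at distance $10\delta^2$ from $E$. We keep only the stages for which this time exists.

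We claim that $E$ lies within $10\delta^2$ of $\eta[\tau,t(E)]$. Otherwise, take a grid disc $B_2$ containing $\eta(t(E))$, and a grid disc $B_3$ containing a point of $E$ that is too far away. The discs $B_1,B_2,B_3$ are disjoint. Join $\eta(\tau)$ to $B_1$ by a shortest segment, to $B_2$ along $\eta$, and to $B_3$ inside $E$, stopping each path at first contact. The union is a fork, which proves the claim.

So $E$ and $\eta[\tau,t(E)]$ are within Hausdorff distance $10\delta^2$. Successive stages differ by one square. It follows that every $\eta[\tau,t]$ with $t\le T'$ is, in turn, within $11\delta^2$ of a stage that we kept. In cell coordinates, the two families are within $11\delta$ of each other.

**Counting.** By (5), and since $\log(1/\delta)=o(n^3)$, there is $1\le k<n^3$ with $N_{k-1}\le2N_{k+1}$. Run the exploration just described with this $k$. The stages we kept comb all the cells counted by $N_{k+1}$, and only cells counted by $N_{k-1}$. Then (6) and (7) give
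$$\tfrac12N_{k+1}-1\le\tfrac15N_{k+1}+b.$$
This is impossible for large $n$, because $N_{k+1}\ge\delta^{-1/2}$. ∎

**Corollary.** *(a) A nonconstant random curve contained in a level set of $h$, at a possibly random height, has a law singular to that of SLE$_\kappa$ for every $\kappa>0$.*

*(b) The theorem remains true for any surface whose law on small discs is absolutely continuous with respect to that of $h$. It also remains true for any curve whose small pieces are absolutely continuous with respect to pieces of SLE$_\kappa$.*

*(c) Consider periodic lattice surfaces produced by Fourier filtering, with complex Gaussian coefficients and spectrum $|\mathbf q|^{-2-2H}$. In any coupling with an SLE$_\kappa$, almost surely no piece of it is contained in a subsequential scaling limit of their complete or accessible perimeters.*

*Proof.* (a) Two laws that are not singular can be coupled to agree with positive probability.

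(b) Suppose some coupling violates the conclusion. Restrict it to one small disc, one small piece, and an event on which both densities are bounded. A small multiple of the restricted law has marginals dominated by those of $h$ and $\eta$. It can therefore be completed to a coupling that contradicts the theorem.

(c) The rescaled surfaces converge uniformly in law to the periodic Gaussian field with the same spectrum. Any Hausdorff limit of the perimeters thus lies in a level set of this field. On a small disc, after normalization, this field and $h$ have the same Cameron–Martin space. By Poisson summation their covariances differ by a smooth kernel. The Feldman–Hájek theorem [13] makes their laws equivalent, and (b) applies. ∎

The role of $H>0$ is visible in Eq. (4). The mean influence of the comb on the disc is of order at most $n^{-H}\log n$, so the disc cannot tell which side of the curve faces it. At $H=0$ this bound does not tend to zero. That agrees with the height gap across the level lines of the Gaussian free field [3], which is what guides SLE$_4$ across a domain.

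## 4. Conclusions

We have proved, for all $0<H<1$, that no isoheight line of a fractional Brownian surface contains a piece of SLE. For Gaussian surfaces this establishes the numerical conclusion of [6, 7]. It also strengthens that conclusion: the disagreement is local, and no choice of $\kappa$, of sea level or of an absolutely continuous drift removes it.

The combs used in the proof are far too rare to serve as a practical test, and the theorem concerns the Gaussian model and not measured coasts. It does not determine the fractal dimension of the lines, and it does not address $H<0$.
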